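\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathop{\mathbb{E}}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Infinite product sets along one-sided F\o lner sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the countably infinite amenable groups in which every set of positive density along a left F\o lner sequence contains a product of two infinite sets. They are the groups in which the elements with finite conjugacy class form a subgroup of finite index. In such a group, for every set $A$ of positive density there are infinite sets $B_1,B_2,\ldots$ with $B_1\cdots B_k\subseteq A$ for all $k$. In every other group, some set of density one contains no product of two infinite sets. This answers a question of Kra, Moreira, Richter, and Robertson, and strengthens recent theorems of Ackelsberg, Jamneshan, and Shalom and of Li and Su on abelian groups.
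\end{abstract}

\section{Introduction}

Let $G$ be a countably infinite amenable group. A sequence $\Phi=(\Phi_N)_{N\in\N}$ of nonempty finite subsets of $G$ is a \emph{left F\o lner sequence} if $|g\Phi_N\triangle\Phi_N|/|\Phi_N|\to0$ for every $g\in G$. Right F\o lner sequences are defined with $\Phi_Ng$ in place of $g\Phi_N$, and a sequence with both properties is \emph{two-sided}. For $A,B_1,\ldots,B_k\subseteq G$ we write
\[
\overline{d}_\Phi(A)=\limsup_{N\to\infty}\frac{|A\cap\Phi_N|}{|\Phi_N|}
\quad\text{and}\quad
B_1\cdots B_k=\{b_1\cdots b_k: b_i\in B_i\text{ for each }i\}.
\]

Moreira, Richter, and Robertson proved the sumset conjecture of Erd\H{o}s in the following general form.

\begin{theo}[{\cite[Theorem 1.3]{MRR}}]\label{thm-MRR}
If $\Phi$ is a two-sided F\o lner sequence in $G$ and $\overline{d}_\Phi(A)>0$, then there are infinite sets $B,C\subseteq G$ with $BC\subseteq A$.
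\end{theo}

For subsets of $\N$, Theorem \ref{thm-MRR} was extended to any fixed number of summands in \cite{KMRR1}. Hern\'andez, Kousek, and Radi\'c \cite[Corollary C]{HKR} then found a single sequence of infinite sets that works for all numbers of summands. The statement for a fixed number of summands was recently proved in every countably infinite abelian group, independently by Ackelsberg, Jamneshan, and Shalom \cite[Theorem B]{AJS} and by Li and Su \cite{LS}. Ordered products of two factors in nonabelian groups were studied in \cite{CM}.

Density in an amenable group is usually measured along left F\o lner sequences, whereas Theorem \ref{thm-MRR} needs a two-sided one. Kra, Moreira, Richter, and Robertson \cite[Question 5.20]{KMRRsurvey} asked what happens for one-sided sequences, and the question was raised again in the introduction of \cite{AJS}. We answer it for every group and every number of factors. Recall that the \emph{FC-center} of $G$ is the normal subgroup formed by the elements with finitely many conjugates, and that $G$ is an \emph{FC group} if it equals its FC-center.

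\begin{theo}\label{thm-main}
For a countably infinite amenable group $G$, the following are equivalent.
\begin{enumerate}
\item\label{C1} The FC-center of $G$ has finite index.
\item\label{C2} If $\Phi$ is a left F\o lner sequence and $\overline{d}_\Phi(A)>0$, then there are infinite sets $B_1,B_2,\ldots\subseteq G$ such that
\[
B_1B_2\cdots B_k\subseteq A\quad\text{for every }k\in\N.
\]
\item\label{C3} Every set of density one along some left F\o lner sequence contains $BC$ for some infinite sets $B,C\subseteq G$.
\end{enumerate}
\end{theo}

The same holds for right F\o lner sequences (Remark \ref{rem-right}). Condition \ref{C1} covers all abelian groups, so Theorem \ref{thm-main} contains the sumset theorems of \cite{AJS,LS} quoted above and removes the dependence of the sets on $k$. It also covers groups that are not virtually abelian, such as infinite extraspecial groups and direct sums of infinitely many nonabelian finite groups. For all of these it answers the question in \cite{AJS} of whether Theorem \ref{thm-MRR} holds with $k$ factors. We do not settle that two-sided question when the FC-center has infinite index.

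The center of a finitely generated FC group is a finite intersection of centralizers, so it has finite index. Conversely, an abelian subgroup of finite index lies in the FC-center. Hence Theorem \ref{thm-main} has the following consequence.

\begin{cor}\label{cor-fg}
A finitely generated infinite amenable group satisfies conditions \ref{C2} and \ref{C3} if and only if it is virtually abelian.
\end{cor}

In particular, two-sidedness cannot be dropped from Theorem \ref{thm-MRR} even in the discrete Heisenberg group.

Condition \ref{C2} clearly implies condition \ref{C3}. The next example shows that condition \ref{C3} implies condition \ref{C1}. It uses the lemma of B.~H.~Neumann \cite{Neumann} that a group is never the union of finitely many cosets of subgroups of infinite index.

\begin{ex}\label{ex-thick}
Suppose that the FC-center $Z$ has infinite index. Let $\Phi$ be a left F\o lner sequence, and let $K_1\subseteq K_2\subseteq\cdots$ be finite symmetric sets that contain the identity and exhaust $G$. We choose $t_1,t_2,\ldots\in G$ successively so that the sets $P_N=\Phi_Nt_N$ satisfy
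\begin{enumerate}
\item[(a)] $P_N\cap P_MK_NZ=\emptyset$ for all $M<N$, and
\item[(b)] $t_Nht_N^{-1}\notin\Phi_N^{-1}\Phi_N$ for all $h\in K_N\setminus Z$.
\end{enumerate}
Condition (a) excludes finitely many cosets of $Z$. Condition (b) excludes finitely many cosets of centralizers of elements outside $Z$. All these subgroups have infinite index, so $t_N$ exists. The set $A=\bigcup_NP_N$ has density one along the left F\o lner sequence $(P_N)$.

By (a), each coset of $Z$ meets at most one $P_N$, so it meets $A$ in a finite set. Next we claim that for $h\notin Z$ only finitely many $y\in A$ satisfy $yh\in A$. Take $N_0$ with $h\in K_{N_0}$, and suppose that $y\in P_M$ and $yh\in P_N$ with $M\geq N_0$. If $M<N$ then $yh\in P_N\cap P_MK_N$, and if $M>N$ then $y\in P_M\cap P_NK_M$. Both contradict (a). If $M=N$ then $t_Nht_N^{-1}\in\Phi_N^{-1}\Phi_N$, contradicting (b). This proves the claim.

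Now suppose that $BC\subseteq A$ with $B$ and $C$ infinite, and let $c,c'\in C$. The infinitely many elements $y\in Bc$ all satisfy $y\in A$ and $yc^{-1}c'\in A$, so $c^{-1}c'\in Z$. Thus $C\subseteq cZ$. For any $b\in B$, the infinite set $bC$ then lies in $A\cap bcZ$, a contradiction.
\end{ex}

Our proof that condition \ref{C1} implies condition \ref{C2} resembles in outline the scheme of Hern\'andez \cite{Hernandez}, which builds on the progressive measures of \cite{KMRR3}. There an infinite pattern is produced by iterating one recurrence property of a measure whose coordinates are indexed by the partial patterns. The recurrence property is proved by rewriting an iterated average, using the unique ergodicity of nilsystems, and then applying Szemer\'edi's theorem. In our setting the partial patterns are the subproducts of $b_1\cdots b_k$, and the Cauchy--Schwarz inequality can replace Szemer\'edi's theorem. The difficulty is to justify changing the order of the averages without nilsystems. We do so by constructing an invariant mean for which the order is irrelevant. The construction replaces the innermost average by finitely many random samples, a device familiar from \cite{CS}, and then changes the mean so that the samples become typical for it.

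Section \ref{sec2} fixes notation and recalls the facts about invariant means that we need. In Section \ref{sec3} we state the main technical result, Lemma \ref{lem-exchange}, and use it to define a progressive measure. Section \ref{sec4} deduces Theorem \ref{thm-main}, and Section \ref{sec5} proves Lemma \ref{lem-exchange}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}

Let $[k]=\{1,\ldots,k\}$. For $b\in G^k$ and $S\subseteq[k]$, let $b_S$ be the product of the $b_i$ with $i\in S$, taken in increasing order of $i$. The empty product is the identity. When an index $j$ has been singled out, we write $S_-=\{i\in S:i<j\}$ and $S_+=\{i\in S:i>j\}$. The symbol $\bE$ denotes the average over a finite set.

A \emph{mean} is a positive linear functional $m$ on the space $\ell^\infty(G)$ of bounded real functions with $m(1)=1$. We write $m_gf(g)$ for $m(f)$ and $m(A)$ for $m(\one_A)$. If $\Psi$ is a bounded map from $G$ to a Hilbert space, $m(\Psi)$ is the vector defined by $\langle m(\Psi),v\rangle=m_g\langle\Psi(g),v\rangle$. This operation commutes with bounded linear maps.

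An \emph{ordering} of $[k]$ is a word $w=w_1\cdots w_k$ in which each element of $[k]$ appears once. For a bounded function $F$ on $G^k$, with values in $\R$ or in a Hilbert space, put
\[
m^w(F)=m_{b_{w_1}}m_{b_{w_2}}\cdots m_{b_{w_k}}F(b).
\]
Thus $b_{w_k}$ is averaged first. We use the same notation for other finite sets of indices. For $0\leq r\leq k$, let $F^w(g_1,\ldots,g_r)$ be the result of setting $b_{w_i}=g_i$ for $i\leq r$ and averaging the other variables as in $m^w$. The functions
\[
g\mapsto F^w(g_1,\ldots,g_r,g)\qquad(0\leq r<k,\ g_1,\ldots,g_r\in G,\ w\text{ an ordering})
\]
are the \emph{$m$-slices} of $F$. There are countably many of them. Downward induction on $r$ gives the following observation.

\begin{remark}\label{rem-slices}
If $F$ is real-valued and a mean $\tilde m$ agrees with $m$ on every $m$-slice of $F$, then $\tilde m^w(F)=m^w(F)$ for every ordering $w$.
\end{remark}

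\subsection{Basic notions on invariant means}

The left-invariant means form a weak$^*$ compact convex set. It contains every cluster point of the averages over a left F\o lner sequence. We fix one left F\o lner sequence $\Phi$ and write
\[
M_N\Psi(t)=\bE_{h\in\Phi_N}\Psi(ht).
\]
If $m$ is left-invariant then $m(M_N\Psi)=m(\Psi)$.

We use the mean ergodic theorem in the following form. If $(T_g)_{g\in G}$ are unitary operators with $T_gT_h=T_{hg}$, then $\bE_{h\in\Phi_N}T_hv$ converges in norm to the projection of $v$ onto the invariant vectors.

We identify $\ell^\infty(G)$ with $C(\beta G)$. A left-invariant mean $m$ is then a probability measure $\mu$ on the Baire sets of $\beta G$, invariant under the maps $x\mapsto gx$. If $m$ is an extreme point of the set of left-invariant means, then $\mu$ is ergodic, and so
\begin{equation}\label{eq-flat}
\lim_{N\to\infty}m\big(|M_Nf-m(f)|\big)=0\quad\text{for every }f\in\ell^\infty(G).
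\end{equation}

The next fact is classical (see \cite{Dye}).

\begin{lemma}\label{lem-wm}
Let $m$ be a mean invariant on both sides, and let $(U_g)_{g\in G}$ be a unitary representation or anti-representation. If $v$ is orthogonal to every finite-dimensional invariant subspace, then $m_g|\langle U_gv,u\rangle|=0$ for every vector $u$.
\end{lemma}

\begin{proof}
The operator $Ku=m_g\langle u,U_gv\rangle U_gv$ is positive and Hilbert--Schmidt, and it commutes with every $U_g$. It vanishes on every finite-dimensional invariant subspace. An eigenspace with nonzero eigenvalue would be such a subspace, so $K=0$. Hence $m_g|\langle U_gv,u\rangle|^2=0$.
\end{proof}

Suppose now that $G$ is an FC group. For conjugate elements $g$ and $g'$, the set $D(g,g')=\{y\in G:ygy^{-1}=g'\}$ is a coset of the centralizer of $g$. For every function $f$ on $G$ we have
\begin{equation}\label{eq-conj}
f(ygz)=\sum_{g'}\one_{D(g,g')}(y)\,f(g'yz),
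\end{equation}
where the sum runs over the finitely many conjugates of $g$.

\begin{lemma}\label{lem-twosided}
On an FC group, a mean is left-invariant if and only if it is right-invariant.
\end{lemma}

\begin{proof}
Let $m$ be left-invariant. Since $g'D(g,g')=D(g,g')$, identity \eqref{eq-conj} gives
\[
m_yf(yg)=\sum_{g'}m_y\big(\one_{D(g,g')}(g'y)f(g'y)\big)=\sum_{g'}m\big(\one_{D(g,g')}f\big)=m(f).
\]
The converse is symmetric.
\end{proof}

On an FC group we may therefore speak simply of \emph{invariant} means. They are also invariant under conjugation. We call an extreme point of the set of invariant means an \emph{extreme mean}. It is ergodic for both left and right translations.

\section{The progressive measure}\label{sec3}

In this section $G$ is a countably infinite FC group. An \emph{admissible algebra} is a countable subset $\sA\subseteq\ell^\infty(G)$ that contains $1$ and all the functions $\one_{D(g,g')}$, and is closed under sums, products, rational multiples, and left translations. By \eqref{eq-conj} it is also closed under right translations. Every countable subset of $\ell^\infty(G)$ lies in an admissible algebra.

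Let $\sC_k(\sA)$ be the real linear span of the functions
\[
b\in G^k\longmapsto\prod_{\emptyset\neq S\subseteq[k]}f_S(b_S),\qquad f_S\in\sA,
\]
and let $\sC_0(\sA)=\R$. Each $\sC_k(\sA)$ is an algebra. For $F\in\sC_k(\sA)$, $j\in[k]$, and $g\in G$, let $F_{j,g}$ be the function obtained by substituting $g$ for $b_j$. Applying \eqref{eq-conj} with $y=b_{S_-}$ and $z=b_{S_+}$ to each factor with $j\in S$, we see that
\begin{equation}\label{eq-subst}
F_{j,g}\in\sC_{k-1}(\sA)\text{ as a function of the remaining variables.}
\end{equation}
Viewed as a function on $G^k$ that does not depend on $b_j$, it belongs to $\sC_k(\sA)$.

Our main technical result is a Fubini theorem for these algebras.

\begin{lemma}\label{lem-exchange}
Suppose that $A\subseteq G$ has positive measure for some invariant mean. Then there are an invariant mean $m$ with $m(A)>0$ and an admissible algebra $\sA$ containing $\one_A$ such that, for every $k\in\N$ and every $F\in\sC_k(\sA)$, the number $m^w(F)$ does not depend on the ordering $w$.
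\end{lemma}

Fix $m$ and $\sA$ as in Lemma \ref{lem-exchange}, and denote the common value by $\sigma_k(F)$. We regard $\sigma_k$ as a finitely additive measure on $G^k$. The next proposition shows that it is progressive in each variable, and that a new variable can always be introduced.

\begin{prop}\label{prop-progressive}
Let $F\in\sC_k(\sA)$.
\begin{enumerate}
\item[(i)] For every $j\in[k]$ we have $m_g\,\sigma_k(F\cdot F_{j,g})\geq\sigma_k(F)^2$.
\item[(ii)] The function $F^+(b_1,\ldots,b_{k+1})=F(b_1,\ldots,b_k)\,F(b_1,\ldots,b_{k-1},b_kb_{k+1})$ belongs to $\sC_{k+1}(\sA)$, and $\sigma_{k+1}(F^+)\geq\sigma_k(F)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), compute $\sigma_k$ with an ordering $ju$ that begins with $j$. The form $\langle U,V\rangle=m^u(UV)$ on bounded functions of the other variables defines a Hilbert space. In that space put $v=m_gF_{j,g}$. Then
\[
\sigma_k(F\cdot F_{j,g})=m_h\langle F_{j,h},F_{j,g}\rangle=\langle v,F_{j,g}\rangle.
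\]
The mean of this expression over $g$ is $\norm{v}^2\geq\langle v,1\rangle^2=\sigma_k(F)^2$.

For (ii), replacing $b_k$ by $b_kb_{k+1}$ turns $b_S$ into $b_{S\cup\{k+1\}}$ whenever $k\in S$. Hence $F^+\in\sC_{k+1}(\sA)$. Use the ordering $12\cdots(k+1)$. By left invariance, $m_{b_k}m_{b_{k+1}}F^+=(m_{b_k}F)^2$. The Cauchy--Schwarz inequality in the remaining variables finishes the proof.
\end{proof}

\section{The main result}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm-main}, assuming Lemma \ref{lem-exchange}]
By Example \ref{ex-thick}, it remains to show that condition \ref{C1} implies condition \ref{C2}. Suppose that the FC-center $Z$ has finite index and that $A$ has positive upper density along a left F\o lner sequence. Then there is a left-invariant mean $\tilde m$ with $\tilde m(A)>0$. Choose $t\in G$ with $\tilde m(A\cap tZ)>0$. The formula
\begin{equation}\label{eq-restrict}
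E\longmapsto\tilde m(tE)/\tilde m(tZ)
\end{equation}
defines a left-invariant mean on the infinite FC group $Z$, and it gives positive measure to $t^{-1}A\cap Z$. If $B_1,B_2,\ldots$ work for this set, then $tB_1,B_2,\ldots$ work for $A$. So we may assume that $G$ is an FC group and that $A$ has positive measure for an invariant mean. Let $m$, $\sA$, and $\sigma_k$ be as in Section \ref{sec3}.

Given a tuple $\mathbf B=(B_1,\ldots,B_k)$ of finite, possibly empty, subsets of $G$, let $F_{\mathbf B}$ be the indicator function of
\[
\big\{b\in G^k:(B_1\cup\{b_1\})\cdots(B_l\cup\{b_l\})\subseteq A\text{ for every }l\in[k]\big\}.
\]
This is a finite product of functions obtained from the functions $\one_A(b_{[l]})$ by fixing some variables. Hence $F_{\mathbf B}\in\sC_k(\sA)$ by \eqref{eq-subst}. We call $\mathbf B$ \emph{good} if $\sigma_k(F_{\mathbf B})>0$. The one-term tuple $(\emptyset)$ is good because $m(A)>0$. A good tuple can be enlarged in two ways.

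First, adding an element $g$ to $B_j$ replaces $F_{\mathbf B}$ by $F_{\mathbf B}\cdot(F_{\mathbf B})_{j,g}$. By Proposition \ref{prop-progressive}(i), the set of $g$ for which the new tuple is good has positive $m$-measure. Finite sets have measure zero, so we can take $g\notin B_j$.

Second, if $B_k=\emptyset$, then $F_{(B_1,\ldots,B_k,\emptyset)}=(F_{\mathbf B})^+$. By Proposition \ref{prop-progressive}(ii), the tuple $(B_1,\ldots,B_k,\emptyset)$ is good.

We now proceed in rounds. Round $k$ starts with a good tuple $(B_1,\ldots,B_{k-1},\emptyset)$ of length $k$. We append an empty set to it, and then add one new element to each of its first $k$ entries. The result is a good tuple from which round $k+1$ can start. Taking unions over all rounds gives infinite sets $B_1,B_2,\ldots$.

Let $l\in\N$ and $g_i\in B_i$ for $i\in[l]$. These elements all appear in one good tuple $\mathbf B$. Since $F_{\mathbf B}$ is not identically zero, $g_1\cdots g_l\in A$. Therefore $B_1\cdots B_l\subseteq A$ for every $l$.
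\end{proof}

\begin{remark}\label{rem-right}
If $\tilde m$ is right-invariant, then so is the mean \eqref{eq-restrict}, and Lemma \ref{lem-twosided} lets the proof proceed unchanged. The inverse of the set in Example \ref{ex-thick} has density one along a right F\o lner sequence and contains no product of two infinite sets. Thus Theorem \ref{thm-main} also holds for right F\o lner sequences.
\end{remark}

\section{Proving Lemma \ref{lem-exchange}}\label{sec5}

Throughout this section $G$ is a countably infinite FC group. We argue by induction on the number of variables. For two variables any extreme mean works, by the splitting into almost periodic and weakly mixing parts that also underlies \cite{MRR}.

\begin{prop}\label{prop-two}
If $m$ is an extreme mean and $f_1,f_2,f_3\in\ell^\infty(G)$, then
\[
m_bm_c\,f_1(b)f_2(c)f_3(bc)=m_cm_b\,f_1(b)f_2(c)f_3(bc).
\]
\end{prop}

\begin{proof}
We work in the complex space $L^2(\mu)$, where $\mu$ is the measure on $\beta G$ given by $m$. Let $\sK$ be the closed span of the matrix coefficients of the finite-dimensional unitary representations of $G$.

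Consider a finite-dimensional subspace invariant under left translations, and let $u$ be the column vector formed by an orthonormal basis of it. Then $u(gx)=\pi(g)u(x)$ for a unitary representation $\pi$, which extends continuously to $\beta G$. The function $\pi(x)^{-1}u(x)$ is invariant under left translations, hence constant by ergodicity. So the subspace lies in $\sK$. The same argument applies to right translations. Consequently Lemma \ref{lem-wm} applies to every $v\in\sK^\perp$, for both actions.

Assume that $|f_1|,|f_2|\leq1$, and let $\varepsilon>0$. Write $f_3=p+q$, where $p$ is a finite linear combination of matrix coefficients and $q$ is within $\varepsilon$ of $\sK^\perp$. The function $p(bc)$ is a finite sum of products of a function of $b$ and a function of $c$. So $p$ contributes the same amount to both sides. The contribution of $q$ to the left side has absolute value at most
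\[
m_b\big|m_c\,f_2(c)q(bc)\big|\leq\varepsilon,
\]
by Lemma \ref{lem-wm}. The same bound holds on the right side. Let $\varepsilon\to0$.
\end{proof}

Next we study iterated averages based at a random point. Let $m$ be an invariant mean with associated measure $\mu$, and let $I$ be a nonempty countable set. The group $G$ acts diagonally, on the left, on $\Omega=(\beta G)^I$, and it preserves $\nu=\mu^I$. Let $\sR_n(\Omega)$ be the linear span of the maps $U:G^n\to L^2(\nu)$ of the form
\begin{equation}\label{eq-R}
U(b)(\omega)=\prod_{S\subseteq[n]}F_S(b_S\omega),\qquad F_S\in L^\infty(\nu)\text{ real}.
\end{equation}
This space is closed under products. We say that a bounded map $\Psi:G\to L^2(\nu)$ is \emph{uniformly convergent} if
\[
\lim_{N\to\infty}\ \sup_{t\in G}\ \norm{M_N\Psi(t)-m(\Psi)}_{L^2(\nu)}=0.
\]
The proof of the next proposition adapts the construction of the cubic measures of Host and Kra \cite{HK}.

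\begin{prop}\label{prop-stationary}
Every $m$-slice of every $U\in\sR_n(\Omega)$ is uniformly convergent.
\end{prop}

\begin{proof}
We first check that fixing one variable maps $\sR_n(\Omega)$ into $\sR_{n-1}(\Omega)$. By \eqref{eq-conj}, it suffices to handle a factor $\one_D(b_{S_-})$ with $D=D(g,g')$. The centralizer of the conjugacy class of $g$ is a normal subgroup $H$ of finite index, and $D$ is a union of cosets of $H$. Extend the quotient map $G\to G/H$ to $\beta G$ and apply it to one coordinate. This gives $\theta:\Omega\to G/H$ with $\theta(y\omega)=y\theta(\omega)$. Then
\[
\one_D(y)=\sum_{z\in G/H}\one_{\{\theta(y\omega)\in Dz\}}\,\one_{\{\theta(\omega)=z\}},
\]
which has the required form when $y=b_{S_-}$.

It is therefore enough to treat a slice in which no variable has been fixed, and by linearity we may take $U$ as in \eqref{eq-R}. Write the ordering as $ju$, and let $c=(b_i)_{i\neq j}$. Let $\sH$ be the Hilbert space obtained from the bounded maps $V:G^{[n]\setminus\{j\}}\to L^2(\nu)$ and the form
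\[
\langle V,V'\rangle=m^u\Big(\int VV'\,d\nu\Big).
\]
For $g\in G$, let $c^g$ be obtained from $c$ by replacing $c_i$ with $gc_ig^{-1}$ for each $i>j$. Define
\[
(T_gV)(c)(\omega)=V(c^g)(g\omega).
\]
Then $T_gT_h=T_{hg}$. Each $T_g$ is unitary on $\sH$, because $m$ is invariant under conjugation and $\nu$ is invariant under $g$. Put
\[
V_0(c)(\omega)=\prod_{S\subseteq[n]\setminus\{j\}}F_S(c_S\omega),
\qquad
V_1(c)(\omega)=\prod_{S\subseteq[n]\setminus\{j\}}F_{S\cup\{j\}}(c_S\omega).
\]
Since $(c^g)_S\,g=c_{S_-}\,g\,c_{S_+}$, substituting $b_j=g$ in $U$ gives $V_0\cdot T_gV_1$.

By the Cauchy--Schwarz inequality, the map $J(V)=m^u(V_0V)$ extends to a bounded linear map from $\sH$ to $L^2(\nu)$. Our slice is $\Psi(g)=J(T_gV_1)$, so
\[
M_N\Psi(t)=J\Big(T_t\bE_{h\in\Phi_N}T_hV_1\Big).
\]
By the mean ergodic theorem, the inner average converges in $\sH$ to an invariant vector $\overline V$. Hence $M_N\Psi(t)\to J(\overline V)$ uniformly in $t$. The limit equals $m(\Psi)$ because $m(M_N\Psi)=m(\Psi)$.
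\end{proof}

A mean need not commute with evaluation at a point of $\Omega$. The following proposition shows that we can change the mean so that it does, on countably many uniformly convergent maps, while keeping countably many of its values.

\begin{prop}\label{prop-selection}
Let $m$ be an extreme mean, let $f_1,f_2,\ldots\in\ell^\infty(G)$, and let $\Psi_1,\Psi_2,\ldots:G\to L^2(\nu)$ be uniformly convergent. Suppose that measurable representatives of all $\Psi_i(g)$ and $m(\Psi_i)$ have been fixed, uniformly bounded for each $i$. Then for $\nu$-almost every $\omega$ there is an extreme mean $m'$ such that, for all $i$,
\[
m'(f_i)=m(f_i)\quad\text{and}\quad m'_g\big(\Psi_i(g)(\omega)\big)=m(\Psi_i)(\omega).
\]
\end{prop}

\begin{proof}
By \eqref{eq-flat} and uniform convergence, for each $l\in\N$ there is $N_l$ such that the function
\[
e_l(t,\omega)=\sum_{i\leq l}\Big(\big|M_{N_l}f_i(t)-m(f_i)\big|+\big|M_{N_l}\Psi_i(t)(\omega)-m(\Psi_i)(\omega)\big|\Big)
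\]
satisfies $m_t\int e_l(t,\omega)\,d\nu(\omega)<4^{-l}$. Put $E_L=\sum_{l\leq L}2^le_l$. The function $t\mapsto\int E_L(t,\omega)\,d\nu(\omega)$ has mean less than $1$, and so does its image under $M_L$. Hence there is $t_L\in G$ with
\[
\int\bE_{t\in\Phi_Lt_L}E_L(t,\omega)\,d\nu(\omega)<1.
\]
By Fatou's lemma, almost every $\omega$ satisfies
\[
\liminf_{L\to\infty}\bE_{t\in\Phi_Lt_L}E_L(t,\omega)<\infty.
\]
Fix such an $\omega$, and for an invariant mean $\tilde m$ define
\[
\mathcal E(\tilde m)=\sum_{l\in\N}2^l\,\tilde m_t\,e_l(t,\omega)\in[0,\infty].
\]
The sets $\Phi_Lt_L$ form a left F\o lner sequence. Take a subsequence that realizes the lower limit, and a cluster point of the averages along it. This is an invariant mean on which $\mathcal E$ is finite.

The functional $\mathcal E$ is affine and lower semicontinuous. Its minimizers therefore form a nonempty closed face of the set of invariant means. By the Krein--Milman theorem, this face contains an extreme mean $m'$. For $l\geq i$, invariance gives
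\[
|m'(f_i)-m(f_i)|=\big|m'\big(M_{N_l}f_i-m(f_i)\big)\big|\leq m'_t\,e_l(t,\omega)\leq2^{-l}\mathcal E(m').
\]
The same bound holds for $|m'_g(\Psi_i(g)(\omega))-m(\Psi_i)(\omega)|$. Let $l\to\infty$.
\end{proof}

We can now show that averaging out the last variable of a function in $\sC_{n+1}$ gives, up to a small error, a function in $\sC_n$. The price is a larger algebra and a new mean.

\begin{prop}\label{prop-sampling}
Let $m$ be an extreme mean and $\sA$ an admissible algebra. There are an extreme mean $m'$ that agrees with $m$ on $\sA$, and an admissible algebra $\sA'\supseteq\sA$, such that every mean $\tilde m$ agreeing with $m'$ on $\sA'$ has the following properties.
\begin{enumerate}
\item[(i)] $\tilde m^{12}(F)=\tilde m^{21}(F)$ for every $F\in\sC_2(\sA)$.
\item[(ii)] For every $n\in\N$, $F\in\sC_{n+1}(\sA)$, and $\varepsilon>0$, there is $F'\in\sC_n(\sA')$ such that
\[
\tilde m^w\big(|\tilde m_{b_{n+1}}F-F'|\big)<\varepsilon\quad\text{for every ordering $w$ of }[n].
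\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega=(\beta G)^{\N}$ and $\nu=\mu^{\N}$, and write $\omega=(x_1,x_2,\ldots)$. For each $n\in\N$ and each family $(f_S)_{S\subseteq[n]}$ in $\sA$, define for $b\in G^n$, $x\in\beta G$, and $N\in\N$
\begin{gather*}
s(b,x)=\prod_{S\subseteq[n]}f_S(b_Sx),\qquad\gamma(b)=\int s(b,x)\,d\mu(x),\\
Q_N(b)(\omega)=\Big(\gamma(b)-\bE_{l\in[N]}s(b,x_l)\Big)^2.
\end{gather*}
The dependence on the family is suppressed. There are countably many families.

The function $Q_N(b)$ is the integral, with respect to $d\mu(y)\,d\mu(y')$, of
\[
\Big(s(b,y)-\bE_{l\in[N]}s(b,x_l)\Big)\Big(s(b,y')-\bE_{l\in[N]}s(b,x_l)\Big).
\]
This expression belongs to $\sR_n(\Omega\times\beta G\times\beta G)$. Integration in $(y,y')$ is a bounded linear map between the corresponding $L^2$ spaces. So, by Proposition \ref{prop-stationary}, every $m$-slice of $Q_N$ is uniformly convergent.

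The $x_l$ are independent, so $\int Q_N(b)\,d\nu\leq C/N$, where $C=\prod_S\norm{f_S}_\infty^2$. Hence, for each ordering $w$, the nonnegative function $m^w(Q_N)\in L^2(\nu)$ has integral at most $C/N$. It follows that
\begin{equation}\label{eq-small}
\lim_{N\to\infty}m^w(Q_{N^2})(\omega)=0\quad\text{for $\nu$-almost every }\omega.
\end{equation}

Fix bounded representatives of all the elements $Q_N^w(g_1,\ldots,g_r)$ of $L^2(\nu)$, using the pointwise definition when $r=n$. Apply Proposition \ref{prop-selection} to the functions in $\sA$ and the $m$-slices of all the $Q_N$. We obtain a point $\omega$ at which \eqref{eq-small} holds for all families and orderings, and an extreme mean $m'$ that agrees with $m$ on $\sA$ and satisfies
\[
m'_g\big(Q_N^w(g_1,\ldots,g_r,g)(\omega)\big)=Q_N^w(g_1,\ldots,g_r)(\omega)
\]
in all cases. Let $q_N(b)=Q_N(b)(\omega)$. Downward induction on $r$ gives
\begin{equation}\label{eq-evaluate}
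(m')^w(q_N)=m^w(Q_N)(\omega).
\end{equation}

Let $\sA'$ be an admissible algebra containing $\sA$ and the following countably many functions:
\begin{itemize}
\item the functions $g\mapsto f(gx_l)$ with $f\in\sA$ and $l\in\N$;
\item the $m'$-slices of all the $q_N$;
\item the $m'$-slices of the functions $f_1(b_1)f_2(b_2)f_3(b_1b_2)$ with $f_1,f_2,f_3\in\sA$.
\end{itemize}
Let $\tilde m$ agree with $m'$ on $\sA'$. Property (i) follows from Proposition \ref{prop-two} for $m'$ and Remark \ref{rem-slices}.

For (ii), by linearity we may assume that
\[
F(b,b_{n+1})=F_0(b)\prod_{S\subseteq[n]}f_S(b_Sb_{n+1}),\qquad F_0\in\sC_n(\sA),\ f_S\in\sA.
\]
For fixed $b$, the product over $S$ belongs to $\sA$ as a function of $b_{n+1}$. Since $\tilde m=m$ on $\sA$, we get $\tilde m_{b_{n+1}}F=F_0\gamma$. Put
\[
F'(b)=F_0(b)\bE_{l\in[N]}s(b,x_l).
\]
This function belongs to $\sC_n(\sA')$. By the Cauchy--Schwarz inequality, Remark \ref{rem-slices}, and \eqref{eq-evaluate},
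\[
\tilde m^w\big(|F_0\gamma-F'|\big)\leq\norm{F_0}_\infty\,\tilde m^w(q_N)^{1/2}=\norm{F_0}_\infty\big(m^w(Q_N)(\omega)\big)^{1/2}.
\]
By \eqref{eq-small}, if $N$ is a large enough square, this is less than $\varepsilon$ for all $n!$ orderings.
\end{proof}

\begin{remark}\label{rem-mirror}
The group $G$ and its opposite group have the same invariant means, by Lemma \ref{lem-twosided}, and the same admissible algebras. Their algebras $\sC_k(\sA)$ correspond to each other by reversing the variables. Applying Proposition \ref{prop-sampling} to the opposite group thus gives a mirror version, in which (ii) averages out the first variable instead of the last.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem-exchange}]
By the Krein--Milman theorem there is an extreme mean $m_0$ with $m_0(A)>0$. Let $\sA_0$ be an admissible algebra containing $\one_A$. Obtain $(m_{l+1},\sA_{l+1})$ from $(m_l,\sA_l)$ by Proposition \ref{prop-sampling} when $l$ is even, and by its mirror version when $l$ is odd. Let $\sA=\bigcup_l\sA_l$, and let $m$ be a weak$^*$ cluster point of $(m_l)$.

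Then $\sA$ is admissible, $m$ is invariant, and $m$ agrees with $m_l$ on $\sA_l$ for every $l$. In particular $m(A)>0$, and the conclusions of every stage hold with $\tilde m=m$. Each element of $\sC_k(\sA)$ lies in $\sC_k(\sA_l)$ for all large $l$, so stages of both parities apply to it.

We prove by induction on $k$ that $m^w(F)$ does not depend on $w$ for $F\in\sC_k(\sA)$. The case $k=1$ is trivial, and the case $k=2$ is Proposition \ref{prop-sampling}(i). Let $k\geq3$. By \eqref{eq-subst} and the induction hypothesis, once the outermost variable is fixed the others can be averaged in any order. So $m^w(F)$ depends only on the first letter $i$ of $w$. Call this value $L(i)$.

Let $i,i'\in[k-1]$, and let $u,u'$ be orderings of $[k-1]$ that begin with $i$ and $i'$ respectively. Then
\[
L(i)=m^u(m_{b_k}F)\quad\text{and}\quad L(i')=m^{u'}(m_{b_k}F).
\]
Given $\varepsilon>0$, Proposition \ref{prop-sampling}(ii) provides $F'\in\sC_{k-1}(\sA)$ with $|L(i)-m^u(F')|<\varepsilon$ and $|L(i')-m^{u'}(F')|<\varepsilon$. The induction hypothesis gives $m^u(F')=m^{u'}(F')$. Letting $\varepsilon\to0$, we obtain
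\[
L(1)=\cdots=L(k-1).
\]
The mirror version gives $L(2)=\cdots=L(k)$ in the same way. Since $k\geq3$, the two lists overlap. Hence all the $L(i)$ are equal, which completes the induction.
\end{proof}

\end{document}
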